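\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}

\title{Strongly perfect lattices of dimension 12:\\ a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nebe and Venkov proved that every strongly perfect lattice of dimension 12 is
similar to the Coxeter-Todd lattice. We give a short proof which needs neither
a computer search nor a classification of lattices.
\end{abstract}

\section{Introduction.}

The density of the sphere packing given by a lattice $\Lambda\subset\R^n$ is
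measured by the Hermite function
$$\gamma(\Lambda):=\frac{\min(\Lambda)}{\det(\Lambda)^{1/n}},$$
whose maximum is the Hermite constant $\gamma_n$. By a theorem of Voronoi, its
local maxima are the lattices that are perfect and eutactic. Venkov
\cite{Venkov} observed that both properties hold when the minimal vectors form
a spherical 4-design, and called such lattices strongly perfect. They were
classified for $n\le 11$ in \cite{Venkov} and \cite{dim10}. For
$13\le n\le16$, those with a strongly perfect dual were determined in
\cite{dim13}, \cite{dim14} and \cite{dim16}. This paper gives a new proof of
the result of Nebe and Venkov \cite{dim12} for $n=12$.

\medskip\noindent
{\bf Theorem.} (see Theorem \ref{main})
{\it Every strongly perfect lattice of dimension $12$ is similar to the
Coxeter-Todd lattice $CT$.}
\medskip

Let $2s$ be the kissing number. The proof in \cite{dim12}, the only earlier one
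we know of, reduces to $s=252$ and $s=378$ by a computer search and a series of
case distinctions. It settles these two values with class lists of genera in
dimensions 12 to 18 and machine enumerations of sublattices.

We keep these three stages and shorten each of them. The scaling
$s\cdot\min(\Lambda)=504$ lets one argument treat all kissing numbers together.
For $s=252$, the pigeonhole principle yields a root system $D_4$ along which
the design equations fail. For $s=378$, any dual vector of norm 6 determines
six orthogonal triangles, and in the resulting coordinates one reads off the
definition of $CT$. Besides elementary algebra and the basic properties of
$CT$, we quote only an upper bound for $\gamma_{12}$, weaker than the one used
in \cite{dim12}.

Several ingredients come from earlier work, and we prove them again in the form
we need. The design equations and Lemma \ref{N2} are from \cite{Venkov} and
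\cite{dim10}. From \cite{dim12} we take the sublattice of dual vectors of even
norm, the method of enlarging it by vectors of $\Lambda$ and comparing
determinants, Remark \ref{generated}, the estimate that ends the proof of
Proposition \ref{kissing}, and the root system $D_6$ for $s=252$. Lemma
\ref{hexagon}, with the hexagons of norm 4 vectors that it produces, also
appears there with a longer proof. The decomposition into triangles in Lemma
\ref{blocks} was obtained there for two special kinds of vectors of norm 6.

\section{Some general equations.}

\subsection{General notation.}

The norm of a vector $v$ is $(v,v)$. For a lattice $L$ we write $L^*$ for the
dual lattice and $L_a$ for the set of vectors of norm $a$. A lattice is even if
all its norms lie in $2\Z$. Two distinct minimal vectors of $L$ have scalar
product at most $\frac12\min(L)$.

Cohn and Elkies \cite[Table 3]{CE} proved $\gamma_{12}\le 2.522$. We need only
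\begin{equation}\label{H}
\gamma_{12}^{12}<2^{18}/3,\quad\text{that is,}\quad\gamma_{12}<2.580\ldots,
\end{equation}
which already follows from the bound of Rogers \cite{Rogers} (see
\cite[Table 1.2]{SPLAG}).

\subsection{Designs and strongly perfect lattices.}

\begin{definition}
A lattice is strongly perfect if every polynomial of degree at most $4$ has the
same average over the minimal vectors as over the sphere containing them.
\end{definition}

Throughout, $\Lambda$ is a strongly perfect lattice of dimension 12,
$\Gamma:=\Lambda^*$ and $m:=\min(\Lambda)$. The set $X$ contains one vector from
each pair $\pm x$ of minimal vectors, and $s:=|X|$. We scale $\Lambda$ so that
$$sm=504.$$
On the unit sphere of $\R^{12}$, the second, fourth and sixth powers of a
coordinate have averages $\frac1{12}$, $\frac1{56}$ and $\frac5{896}$. Hence
$\sum_{x\in X}(x,\alpha)^2=42(\alpha,\alpha)$ and
$\sum_{x\in X}(x,\alpha)^4=9m(\alpha,\alpha)^2$. Polarizing, we get for all
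$\alpha,\beta\in\R^{12}$
\begin{align}
\sum_{x\in X}(x,\alpha)(x,\beta)&=42(\alpha,\beta),\tag{D11}\\
\sum_{x\in X}(x,\alpha)^3(x,\beta)&=9m(\alpha,\alpha)(\alpha,\beta),\tag{D13}\\
\sum_{x\in X}(x,\alpha)^2(x,\beta)^2
 &=3m\big((\alpha,\alpha)(\beta,\beta)+2(\alpha,\beta)^2\big).\tag{D22}
\end{align}
Let $P(x)$ be the norm of the orthogonal projection of $x$ onto a subspace of
dimension $d$. Summing (D11) and (D22) over an orthonormal basis of that
subspace gives
\begin{equation}\label{P}
\sum_{x\in X}P(x)=42d,\qquad \sum_{x\in X}P(x)^2=3md(d+2).
\end{equation}

\begin{lemma}\label{N2}
For $0\ne\alpha\in\Gamma$ put
$$c(\alpha):=\tfrac12\big(3m(\alpha,\alpha)-14\big),\qquad
N_2(\alpha):=\{x\in\Lambda_m\mid(x,\alpha)=2\}.$$
\begin{itemize}
\item[(a)] $c(\alpha)(\alpha,\beta)\in\Z$ for all $\beta\in\Gamma$, and
$c(\alpha)(\alpha,\alpha)\in2\Z$.
\item[(b)] $m(\alpha,\alpha)\ge\frac{14}3$.
\item[(c)] If $m(\alpha,\alpha)<9$, then $N_2(\alpha)$ has
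$\frac12c(\alpha)(\alpha,\alpha)$ elements, with sum $c(\alpha)\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
By (D13) and (D11),
$$\sum_{x\in X}\frac{(x,\alpha)^3-(x,\alpha)}6\,x=c(\alpha)\alpha,\qquad
\sum_{x\in X}\frac{(x,\alpha)^4-(x,\alpha)^2}{12}
=\tfrac12c(\alpha)(\alpha,\alpha).$$
The fractions on the left are integers, and those in the second sum are
non-negative. This proves (a) and (b). In (c) we have $|(x,\alpha)|\le2$, so
only the $x$ with $(x,\alpha)=\pm2$ contribute.
\end{proof}

\begin{lemma}\label{672}
$s\le672$.
\end{lemma}

\begin{proof}
Let $Y:=X/\sqrt m$ and let $\mu$ be the uniform probability measure on the unit
sphere. The tensor $\sum_{y\in Y}y^{\otimes6}-s\int v^{\otimes6}d\mu(v)$ has
non-negative norm. This is Sidelnikov's inequality \cite{Sid},
$\sum_{y,z\in Y}(y,z)^6\ge\frac5{896}s^2$. For fixed $y$ we have
$\sum_z(y,z)^4=\frac s{56}$, and $(y,z)^2\le\frac14$ for $z\neq y$. Therefore
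$\frac{5s}{896}\le1+\frac14(\frac s{56}-1)$, which is the claim.
\end{proof}

\subsection{Some general facts on lattices.}

\begin{lemma}\label{hermite}
We have $\det(\Gamma)<2^{18}/(3m^{12})$. A sublattice $\Gamma'$ of index $i$ in
$\Gamma$ satisfies $m\cdot\min(\Gamma')<8(i/3)^{1/6}$.
\end{lemma}

\begin{proof}
Apply \eqref{H} first to $\Lambda$ and then to $\Gamma'$, whose determinant is
$i^2\det(\Gamma)$.
\end{proof}

The next lemma is classical.

\begin{lemma}\label{obtuse}
Let $E$ be a finite set of non-zero vectors with sum $0$ and pairwise
non-positive scalar products. Join two of them if they are not orthogonal, and
let $E_1,\dots,E_t$ be the connected components. Then each $E_i$ has sum $0$,
and its proper subsets are linearly independent. In particular $E$ spans a
space of dimension $|E|-t$.
\end{lemma}

\begin{proof}
The sums of the $E_i$ are mutually orthogonal and add up to 0, so they vanish.
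Suppose $\sum_{u\in E_i}a_uu=0$. Replacing each $a_u$ by $|a_u|$ does not
increase the norm of the sum, so $\sum|a_u|u=0$. If $a_v=0$, taking the scalar
product with $v$ shows that $a_u=0$ for all neighbours $u$ of $v$. By
connectedness all $a_u$ vanish.
\end{proof}

\section{Dimension 12.}

\begin{theorem}\label{main}
Every strongly perfect lattice $\Lambda$ of dimension $12$ is similar to $CT$.
\end{theorem}

We recall the definition of $CT$ (see \cite{CT}, \cite{CS} and
\cite[Chapter 4, \S9]{SPLAG}). Let $\omega:=e^{2\pi i/3}$, $\E:=\Z[\omega]$ and
$\theta:=\omega-1$, so that $\E/\theta\E=\Z/3\Z$ and $\theta^2\E=3\E$. Give
$\C^6$ the scalar product
$(x,y):=\frac23\operatorname{Re}\sum x_i\overline{y_i}$. Then $\E^6$ has
determinant $3^{-6}$ and dual lattice $\theta\E^6$. Its sublattice
$$L:=\{x\in\E^6\mid\textstyle\sum x_i\in\theta\E\}$$
of index 3 has the dual $L^*=\theta\E^6+\Z(1,\dots,1)$, of determinant 81. The
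Coxeter-Todd lattice is
$$CT:=\{x\in L^*\mid\textstyle\sum x_i\in3\E\}.$$
It has minimum 4 and determinant $3^6$, and it is similar to its dual.

\begin{remark}\label{generated}
It suffices to prove Theorem \ref{main} when $X$ generates $\Lambda$.
\end{remark}

\begin{proof}
The lattice generated by $X$ has dimension 12 by (D11) and is strongly perfect.
If it is similar to $CT$ and different from $\Lambda$, then
$\gamma(\Lambda)^{12}\ge4\cdot4^{12}/3^6>2^{18}/3$, contrary to \eqref{H}.
\end{proof}

From now on we assume that $X$ generates $\Lambda$.

\subsection{The vectors of even norm.}

Put $\Delta:=\{\alpha\in\Gamma\mid(\alpha,\alpha)\in2\Z\}$, and let $v_p$ be the
$p$-adic valuation.

\begin{lemma}\label{Delta}
$\Delta$ is a sublattice of $\Gamma\cap\Lambda$, and $\iota:=[\Gamma:\Delta]$
divides $12$. Moreover
$$3\mid\iota\ \Rightarrow\ v_3(s)=2,\qquad
2\mid\iota\ \Rightarrow\ v_2(s)\in\{1,2\},\qquad
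4\mid\iota\ \Rightarrow\ v_2(s)=2.$$
\end{lemma}

\begin{proof}
By (D11), the form $b(\alpha,\beta):=42(\alpha,\beta)$ is integral on $\Gamma$.
Put $q(\alpha):=b(\alpha,\alpha)$ and $\kappa:=\frac{18}{7s}$. Then
$\kappa q(\alpha)-1=c(\alpha)/7$, so Lemma \ref{N2}(a) reads
\begin{equation}\label{cong}
b(\alpha,\beta)(\kappa q(\alpha)-1)\in6\Z,\qquad
q(\alpha)(\kappa q(\alpha)-1)\in12\Z\qquad(\alpha,\beta\in\Gamma).
\end{equation}
The set $\Delta$ is the intersection of the sets
$\Gamma^{(d)}:=\{\alpha\in\Gamma\mid q(\alpha)\in d\Z\}$ for $d=7,3,4$. We show
that these are sublattices, bound their indices, and show that
$b(\Gamma^{(d)},\Gamma)$ lies in $7\Z$, $3\Z$, $2\Z$ respectively. The last
assertion gives $\Delta\subset\Gamma^*=\Lambda$.

\emph{$d=7$.} Since $\kappa q(\alpha)^2\in\Z$, all values of $q$, and hence of
$b$, are divisible by 7.

\emph{$d=3$.} If $3\nmid q(\alpha)$, then $\kappa q(\alpha)\equiv1\pmod3$. This
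forces $v_3(s)=2$ and shows that $q$ takes at most one non-zero value modulo 3.
So a diagonalization of $q$ over $\F_3$ has at most one non-zero coefficient.
Thus $\Gamma^{(3)}$ is the radical of $b$ modulo 3 and has index 1 or 3.

\emph{$d=4$.} If $\alpha\notin\Gamma^{(4)}$, or if
$b(\alpha,\Gamma)\not\subset2\Z$, then $\kappa q(\alpha)$ is a 2-adic unit by
\eqref{cong}. This means that
$$v_2(q(\alpha))=e:=v_2(s)-1.$$
Suppose that $b(\alpha,\beta)$ is odd for some $\alpha\in\Gamma^{(4)}$. Then
$e\ge2$, so no vector of $\Gamma$ lies outside $\Gamma^{(4)}$. By polarization
$b$ takes only even values, a contradiction. Hence
$b(\Gamma^{(4)},\Gamma)\subset2\Z$, and $\Gamma^{(4)}$ is a sublattice
containing $2\Gamma$. If it is proper, then $e\in\{0,1\}$. For $e=0$ it is the
kernel of the linear form $q\bmod2$ and has index 2. For $e=1$ the quadratic
form $\frac12q\bmod2$ on $\Gamma/\Gamma^{(4)}$ has no non-trivial zero, so this
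$\F_2$-space has dimension at most 2.
\end{proof}

\begin{lemma}\label{over}
Let $R\subset\Lambda$ be an even lattice of any rank, and put
$h:=[R:R\cap\Gamma]$. Then $M:=\Delta+R$ is even, $\iota$ divides $\det(M)$, and
$$h^2\det(M)=\iota^2\det(\Gamma).$$
\end{lemma}

\begin{proof}
$M$ is even because $(\Delta,R)\subset\Z$. Hence $M\cap\Gamma=\Delta$ and
$[M:\Delta]=h$, which gives the formula. From $M\subset\Lambda$ we get
$\Gamma\subset M^*$, so $\Gamma/\Delta$ embeds into $M^*/M$.
\end{proof}

\subsection{Kissing numbers.}

\begin{proposition}\label{kissing}
$s=252$ or $s=378$.
\end{proposition}

\begin{proof}
Let $j$ be the least positive integer with $s\mid1512j^2$. As
$1512=2^3\cdot3^3\cdot7$, we have $2\mid j$ only if $16\mid s$, and $3\mid j$
only if $81\mid s$. So $j$ is prime to $\iota$ by Lemma \ref{Delta}.

If $\alpha\in\Delta$ has norm $2a$, then $3ma^2=1512a^2/s$ is an integer by
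Lemma \ref{N2}(a), so $j\mid a$. Thus the norms in $\Delta$ lie in $2j\Z$, and
$\iota(\Delta,\Gamma)\subset(\Delta,\Delta)\subset j\Z$. Since
$(\Delta,\Gamma)\subset\Z$ and $j$ is prime to $\iota$, we obtain
$\Delta\subset j\Lambda$. Hence $\min(\Delta)\ge j^2m$, and Lemma \ref{N2}(b)
gives $\min(\Delta)^2\ge\frac{14}3j^2>(2j)^2$. Therefore $\min(\Delta)\ge4j$.
Lemma \ref{hermite} with $m=504/s$ now yields
$$s>252\,j\,(3/\iota)^{1/6}>189\,j.$$

Recall that $s\le672$. This excludes $j\ge4$. It also excludes $j=3$, where
$\iota\le4$ and so $s>680$. If $j=2$, then $\iota\le3$, so $s$ is a divisor of
$6048$ exceeding $504$, and $s=672$. If $j=1$, then $s\in\{216,252,378,504\}$.
The value $216$ has $\iota=1$ and violates the first inequality.

It remains to exclude $(s,m,j)=(504,1,1)$ and $(672,\frac34,2)$. In both cases
$\iota\le3$, so a minimal vector $\alpha$ of $\Delta$ satisfies
$\frac{14}3\le m(\alpha,\alpha)<8$. Also $m(\alpha,\alpha)$ is a multiple of
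$2jm\in\{2,3\}$, so it equals 6. By Lemma \ref{N2}(c), $N_2(\alpha)$ has $6/m$
elements with sum $2\alpha$. For one of them, $x$, we find
$$4=(x,2\alpha)\le m+\Big(\frac6m-1\Big)\frac m2=3+\frac m2,$$
which is false since $m\le1$.
\end{proof}

\subsection{A configuration common to both cases.}

We now have $s=126\ell$ and $m=4/\ell$ with $\ell\in\{2,3\}$. By Lemma
\ref{N2}(b), $\Gamma$ has no vector of norm 2. For $\delta\in\Delta_{2\ell}$ put
$$U(\delta):=\{u\in\Lambda-\delta/\ell\mid(u,u)=m/2,\ (u,\delta)=0\}.$$
Note that two distinct vectors of norm $m/2$ in one coset of $\Lambda$ have
non-positive scalar product, since their difference has norm at least $m$.

\begin{lemma}\label{blocks}
$U(\delta)$ is the union of five mutually orthogonal sets, each consisting of
$\ell$ vectors with sum $0$.
\end{lemma}

\begin{proof}
We have $m(\delta,\delta)=8$ and $c(\delta)=5$. The map $x\mapsto x-\delta/\ell$
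is a bijection from $N_2(\delta)$ onto $U(\delta)$. So by Lemma \ref{N2}(c),
$U(\delta)$ consists of $5\ell$ vectors with sum 0.

Let $\ell=2$. Since $\delta\in\Lambda$, we have $U(\delta)=-U(\delta)$. As the
scalar products are non-positive, the five pairs $\pm u$ are mutually
orthogonal.

Let $\ell=3$. As $U(\delta)$ lies in a space of dimension 11, Lemma
\ref{obtuse} shows that it has at least four components, each with sum 0. If a
component has $k$ elements, then $k\delta/3\in\Lambda$. Now $\delta\in\Lambda$,
whereas $\delta/3$ is too short to lie in $\Lambda$. Hence $3\mid k$, and so
$k=3$ or $k=6$. If $k=6$, two distinct vectors of the component have average
scalar product $-\frac15\cdot\frac23=-\frac2{15}$. The sums of three distinct
ones then have average norm $2-6\cdot\frac2{15}=\frac65<m$. This is impossible,
because these sums lie in $\Lambda$ and are non-zero by Lemma \ref{obtuse}.
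\end{proof}

\subsection{The case $s=252$.}

\begin{theorem}\label{s252}
The case $s=252$ does not occur.
\end{theorem}

\begin{proof}
Here $m=2$. Lemma \ref{hermite} gives $\det(\Gamma)<\frac{64}3$ and
$\min(\Delta)<6$, so there is some $\delta_1=2e_0\in\Delta_4$. By Lemma
\ref{blocks}, $U(\delta_1)=\{\pm e_1,\dots,\pm e_5\}$ with $e_0,\dots,e_5$
orthonormal. The vectors $e_0\pm e_i$ generate the root lattice
$$D_6=\{\textstyle\sum a_ie_i\mid a_i\in\Z,\ \sum a_i\in2\Z\}\subset\Lambda.$$
By Lemma \ref{over}, the index $h=[D_6:D_6\cap\Gamma]$ satisfies
$h^2\le\iota\det(\Gamma)<256$, so $h\le15$.

Among the 32 vectors of $D_6$ with all $a_i\in\{0,1\}$, some three are therefore
congruent modulo $\Gamma$. Their three differences lie in $\Delta$ and have norm
at least 4. Each of the six coordinates contributes 0 or 2 to the sum of these
three norms. So all three norms equal 4, and every coordinate contributes. In
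particular one of the differences involves $e_0$. After permuting
$e_1,\dots,e_5$ and changing their signs, $\Delta_4$ contains
$$\delta_1=2e_0,\qquad\delta_2:=e_0+e_1+e_2+e_3,\qquad
\delta_3:=\delta_2-\delta_1.$$

Let $W$ be the space spanned by $e_0,\dots,e_3$, let $D_4:=D_6\cap W$, and let
$P(x)$ be the norm of the projection of $x$ onto $W$. Let $V_i$ be the set of
unit vectors in $D_4-\delta_i/2$. Then $V_1=\{\pm e_0,\dots,\pm e_3\}$, while
$V_2$ and $V_3$ consist of the vectors $\frac12(\pm e_0\pm e_1\pm e_2\pm e_3)$
with an even and an odd number of minus signs, respectively. These three sets
are disjoint, and each consists of four orthogonal pairs $\pm v$, one of which
is $\pm\delta_i/2$.

The other three pairs of $V_i$ are among the five orthogonal pairs of
$U(\delta_i)$. So the remaining four vectors $f\in U(\delta_i)$ are orthogonal
to $W$. For such an $f$ and any $v\in V_i$, the difference $v-f$ is a minimal
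vector of $\Lambda$ with projection $v$. This gives $3\cdot8\cdot4=96$ minimal
vectors with $P=1$. There are also the 24 roots of $D_4$, with $P=2$, and the
vectors $\pm(e_4+e_5)$, with $P=0$. Hence
$$\sum_{x\in X}\big(P(x)-\tfrac12\big)^2\ge
48\cdot\tfrac14+12\cdot\tfrac94+\tfrac14=39+\tfrac14.$$
But by \eqref{P} this sum equals $144-168+63=39$.
\end{proof}

\subsection{The case $s=378$.}

\begin{theorem}\label{s378}
If $s=378$, then $\Gamma$ is isometric to $CT$.
\end{theorem}

Here $m=\frac43$, and Lemmas \ref{Delta} and \ref{hermite} give
\begin{equation}\label{det}
\iota\le2,\qquad\det(\Gamma)<3^{11}/2^6<35\cdot81.
\end{equation}

\begin{lemma}\label{hexagon}
Let $x_1,x_2,x_3$ be minimal vectors of $\Lambda$ with sum $0$. If two of them
are congruent modulo $\Gamma$, then all three are.
\end{lemma}

\begin{proof}
Let $x_1-x_2\in\Gamma$, and let $P(y)$ be the norm of the projection of $y$ onto
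the plane of the $x_i$. By \eqref{P},
$$\sum_{y\in X}P(y)(3P(y)-1)=96-84=12,$$
and the three pairs $\pm x_i$ contribute exactly 12. For any other $y\in X$ put
$p:=(y,x_1-x_2)\in\Z$ and $w:=(y,x_3)$. Then $P(y)=\frac14(p^2+3w^2)$. The
inequalities $|(y,x_i)|\le\frac23$ say that $|w|\le\frac23$ and
$|p|+|w|\le\frac43$. So either $p=0$ and $|w|\le\frac23$, or $|p|=1$ and
$|w|\le\frac13$. In both cases $P(y)\le\frac13$.

Thus the remaining terms of the sum are non-positive, and they must all vanish.
This leaves $(|p|,|w|)=(0,0)$, $(0,\frac23)$ or $(1,\frac13)$, and each time
$(y,x_3-x_1)=\frac12(3w-p)$ is an integer. The products $(x_i,x_3-x_1)$ are
integers too. Since $X$ generates $\Lambda$, we get $x_3-x_1\in\Gamma$.
\end{proof}

\begin{lemma}\label{six}
$\Delta$ contains a vector of norm $6$.
\end{lemma}

\begin{proof}
Suppose not, and let $\alpha_1\in\Delta_4$. By Lemma \ref{N2}(c) we can write
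$\alpha_1=x_1-x_2$ with minimal vectors $x_1,x_2$. Then $(x_1,x_2)=-\frac23$, so
$x_3:=-x_1-x_2$ is minimal. By Lemma \ref{hexagon}, $\alpha_2:=x_2-x_3$ and
$\alpha_3:=x_3-x_1$ lie in $\Delta_4$. The $\alpha_i$ have sum 0 and are
congruent modulo $3\Lambda$.

Let $\beta\in\Delta_4$ lie outside the hexagon $\{\pm\alpha_i\}$. Since $\Delta$
has no vectors of norm 2 or 6, the products $(\beta,\alpha_i)$ lie in
$\{0,\pm2\}$. They are congruent modulo 3 and have sum 0, so they vanish. Hence
$\Delta_4$ is a (possibly empty) union of mutually orthogonal hexagons.

Choose one vector from each hexagon and let $\sigma$ be their sum. Then
$(\alpha,\sigma)\in\{\pm2,\pm4\}$ for all $\alpha\in\Delta_4$. So
$\{\alpha\in\Delta\mid(\alpha,\sigma)\in3\Z\}$ has minimum at least 8 and index
at most 6 in $\Gamma$. Lemma \ref{hermite} gives $\frac43<2^{1/6}$, which is
false.
\end{proof}

Fix $\delta\in\Delta_6$ and write $U(\delta)=U_1\cup\dots\cup U_5$ as in Lemma
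\ref{blocks}. Each $U_i$ is a \emph{triangle}: three vectors of norm $\frac23$
with sum 0, and hence with mutual scalar products $-\frac13$. The differences
within the $U_i$ have norm 2 and generate an even lattice $R\cong A_2^5$
contained in $\Lambda$. Put $h:=[R:R\cap\Gamma]$.

\begin{lemma}\label{three}
$h=3$, and $3u\in\Delta_6$ for all $u\in U(\delta)$.
\end{lemma}

\begin{proof}
We first show that $h\le5$. Let $M:=\Delta+R$. For $i=1,\dots,4$ choose
$u_i\in U_i$ and put $z_i:=u_i+\delta/3\in\Lambda$. The $z_i$ lie in $M^*$.
Their Gram matrix is $\frac23(I+J)$, where $J$ is the all-ones matrix, and
$\det(I+J)=5$ is prime to 3. So the image of the homomorphism
$$M^*/M\to(\Q/\Z)^4,\qquad v\mapsto\big((v,z_1),\dots,(v,z_4)\big)$$
contains $(\frac13\Z/\Z)^4$, and $81$ divides $\det(M)$. If $\iota=2$, then
$\det(M)$ is even by Lemma \ref{over}. It is then divisible by 4, because a Gram
matrix of $M$ is alternating modulo 2 and so has even rank over $\F_2$. In all
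cases $\det(M)\ge81\iota^2$. Lemma \ref{over} and \eqref{det} give $h^2<35$.

Let $2\le i\le5$. The nine minimal vectors $u-v$ with $u\in U_1$, $v\in U_i$ lie
in one coset of $R$. So they fall into at most five classes modulo $\Gamma$. If
two of them, $u-v$ and $u'-v'$, are congruent, then $u\ne u'$ and $v\ne v'$,
since $\Gamma$ has no vector of norm 2. By Lemma \ref{hexagon}, their class
also contains $u''-v''$, where $u''$ and $v''$ are the third vertices. So every
class has 1 or 3 elements, and at least two classes have 3.

Let $T_i$ be the image of $U_i$ in $\R^{12}/\Gamma$, a set of three elements. We
have just found $g\ne g'$ with $T_1=T_i+g=T_i+g'$. Thus $T_1$ is invariant under
a non-trivial translation, so it is a coset of a group $H$ of order 3. Every
$T_i$ is a translate of $T_1$. Hence $H$ is the image of $R$, and $h=3$. Finally,
if $U_i=\{u,u',u''\}$, then $3u=(u-u')+(u-u'')$ maps to the sum of the two
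non-zero elements of $H$. So $3u$ lies in $\Gamma$, and its norm is 6.
\end{proof}

\begin{proof}[Proof of Theorem \ref{s378}]
Take $u\in U_1$ and apply Lemma \ref{blocks} to $\delta':=-3u\in\Delta_6$. We
have $\Lambda-\delta'/3=\Lambda-\delta/3$ and $-\delta/3\in U(\delta')$. So
$-\delta/3$ belongs to a triangle $U_6\subset\Lambda-\delta/3$. No $v\in U_6$ is
orthogonal to $\delta$, so none lies in $U(\delta)$. For $i\le5$, the scalar
products of $v$ with the three vectors of $U_i$ are therefore non-positive. As
their sum is 0, they vanish. Thus $U_1,\dots,U_6$ are mutually orthogonal
triangles in one coset of $\Lambda$.

Any choice of orderings $U_i=(u_{i0},u_{i1},u_{i2})$ identifies $\R^{12}$
isometrically with $\C^6$, by sending $u_{ik}$ to $\omega^k$ times the $i$-th
standard basis vector. For each choice, the differences of these 18 vectors
generate the lattice $L$ defined after Theorem \ref{main}. So
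$L\subset\Lambda$ and $\Gamma\subset L^*$. The index $[L^*:\Gamma]$ is at most 5
by \eqref{det}, and it is divisible by $h=3$ because $R\subset L^*$. Hence
$\Gamma$ is the kernel of a homomorphism $\varphi:L^*\to\Z/3\Z$.

For fixed $i$, the three values $\varphi(u_{i,k+1}-u_{ik})$, with $k$ taken
modulo 3, are non-zero and have sum 0. So they are equal. Reversing the order of
$U_i$ where necessary, we make them all equal to 1. A cyclic shift of $U_1$
preserves this and increases $\varphi(u_{10}+\dots+u_{60})$ by 1. So we may also
assume that $\varphi(1,\dots,1)=0$. Now
$$\varphi(x)=\theta^{-1}\textstyle\sum x_i\ \bmod\theta\E$$
holds for $x=u_{i,k+1}-u_{ik}=\theta u_{ik}$ and for $x=(1,\dots,1)$. These
vectors generate $L^*$, so
$\Gamma=\{x\in L^*\mid\sum x_i\in3\E\}=CT$.
\end{proof}

Since $CT$ is similar to its dual, Theorem \ref{main} follows from Remark
\ref{generated}, Proposition \ref{kissing} and Theorems \ref{s252} and
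\ref{s378}.

\end{document}
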